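\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\pp}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\title[Semistable fibrations with six singular fibres]{Semistable fibrations with six singular fibres on non-ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semistable fibration over $\pp^1$ on a non-ruled complex surface has at least six singular fibres. We show that, if it has exactly six and genus $g\ge 91$, then its critical values are the vertices of an octahedron, with a single exception, of genus $91$. On abelian surfaces we classify these fibrations in every genus.
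\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface. A fibration $f\colon X\to\pp^1$ of genus $g\ge1$ is {\it semistable} if its fibres are reduced nodal curves containing no $(-1)$-curve. We always suppose that the number $s$ of singular fibres is positive. Beauville proved that $s\ge4$, and that there are exactly six such fibrations with $g=1$ and $s=4$, see \cite{Be1,Be2}. If $g\ge2$, then $s\ge5$ by a theorem of Tan \cite{Ta}.

Suppose that $g\ge2$ and that $X$ is not ruled. Then $s\ge6$ by Theorem 0.1 of \cite{TTZ}, where Tan, Tu and Zamora took up the problem of finding the structure of $X$ when $s$ is $5$ or $6$. For $s=6$, Lu, Tan and Zuo \cite{LTZ} excluded the surfaces of general type and reduced Kodaira dimension $1$ to two kinds of elliptic surfaces. These have recently been excluded by Hu, L\"u and Zuo \cite{HLZ}. So $s=6$ forces $\kappa(X)=0$, and Tu \cite{Tu} has given examples in each of the four classes of such surfaces. As far as we know, the fibrations which attain the bound have not been described, apart from examples.

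Here is the simplest one. Let $E$ be the elliptic curve $v^2=u^4-1$, and consider on $E\times E$ the pencil
\begin{equation}\label{pencil}
u_1=t\,u_2,\qquad t\in\pp^1 .
\end{equation}
It has eight simple base points, where $u_1=u_2=0$ or $u_1=u_2=\infty$. Its singular members are unions of elliptic curves meeting in four nodes, and they correspond to $t=0,\infty,\pm1,\pm i$. We call {\it octahedral} any set projectively equivalent to these six points. The pencil descends to the quotient $A_0$ of $E\times E$ by the translation which changes the signs of $u_1,v_1,u_2,v_2$. We call the resulting pencil of genus $3$ on $A_0$ the {\it basic pencil}.

Denote by $\EE_4\to\pp^1$ the elliptic modular surface of level $4$ (see \cite{Sh}), a K3 surface with six fibres of type $I_4$. Our results are the following.

\begin{thm}\label{TM}
Let $f\colon X\to\pp^1$ be a semistable fibration of genus $g\ge2$ with six singular fibres, where $\kappa(X)=0$. Assume that $g\ge91$ or that $X$ is irregular. Then exactly one of the following holds:
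\begin{enumerate}[(i)]
\item the set of critical values is octahedral and, for a suitable coordinate on $\pp^1$, the canonical cover of $X$ has a dominant rational map to $\EE_4$ over $\pp^1$;
\item $g=91$, the set of critical values is not octahedral, and the minimal model of $X$ is a K3 surface on which the alternating group $\mathfrak A_6$ acts faithfully, preserving every fibre.
\end{enumerate}
Up to isomorphism there is exactly one fibration as in {\rm (ii)}.
\end{thm}

\begin{thm}\label{TA}
The semistable fibrations over $\pp^1$ of genus $g\ge2$ with six singular fibres on surfaces birational to an abelian surface are precisely those obtained by pulling back the basic pencil to a connected finite \'etale cover of $A_0$.
\end{thm}

We point out two consequences.

\begin{cor}
Six points of $\pp^1$ are the critical values of semistable fibrations of arbitrarily large genus on surfaces of Kodaira dimension $0$ if and only if they form an octahedral set. In that case every odd genus $g\ge3$ occurs, both on abelian and on K3 surfaces.
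\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{TM}. An isogeny of degree $k$ onto $A_0$ gives a fibration of genus $2k+1$. Now take as origin of $E\times E$ a point with $v_1=v_2=0$. The involution $-1$ preserves each member of \eqref{pencil}, and its fixed points are nodes of members. The same holds on any isogeny cover $A\to E\times E$, say of degree $k$. Near a fixed point the pencil has the form $xy=q$, and its quotient by $-1$ has the form $x'y'=q^2$. So we get a semistable fibration of genus $2k+1$ on a blow-up of the Kummer surface of $A$.
\end{proof}

\begin{cor}
If a blow-up of a K3 surface $S$ has a semistable fibration of genus $g\ge92$ with six singular fibres, then $\rho(S)=20$ and the transcendental Hodge structure of $S$ has complex multiplication by $\Q(i)$.
\end{cor}

\begin{proof}
By Theorem \ref{TM}, both $S$ and $E\times E$ dominate $\EE_4$. The rational transcendental Hodge structures of these three surfaces are irreducible, hence isomorphic.
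\end{proof}

Two things are left open. We do not list the fibrations of genus $g\le90$ on K3 and Enriques surfaces. Nor do we prove that every fibration in case (i) is a quotient of one of those in Theorem \ref{TA}.

The proofs start, as in \cite{LTZ,HLZ}, from the fact that $f$ comes from a Teichm\"uller curve. In section \ref{flat} we compare the cylinders of a fibre in three directions, which gives a criterion for the fibre to be tiled by squares. Section \ref{squares} relates such fibres to elliptic surfaces and constructs the fibration of genus $91$. The two theorems are proved in section \ref{proof}.

\subsection*{Notation and conventions.} The minimal model of $X$ is denoted by $S$, its topological Euler number by $e(S)$, and the set of regular values of $f$ by $B$. The {\it canonical cover} of $X$ is the cyclic \'etale cover defined by the torsion class $K_S$. Fibrations are considered up to automorphisms of $\pp^1$.

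A non-zero holomorphic form $\omega$ on a curve $M$ defines a flat structure, with charts $\int\omega$. A {\it saddle connection} is a straight segment joining two zeros of $\omega$, with no zero in its interior. Its {\it period} is the integral of $\omega$ along it. A homeomorphism of $M$ is {\it affine} if it preserves the zeros and is real affine in the charts. For $\tau$ in the upper half plane $\HH$, we denote by $M_\tau$ the Riemann surface on which $\omega_\tau=\operatorname{Re}\omega+\tau\operatorname{Im}\omega$ is holomorphic. We identify $\partial\HH$ with the set of directions on $M$.

Triangulations may have loops and multiple edges.

\section{Some properties of the fibres}\label{flat}

Throughout this section $f$ is semistable of genus $g\ge2$ with six singular fibres, and $K_S$ is trivial. We let $\Omega$ be a non-zero holomorphic $2$-form on $X$ and we set
\[
n:=4g-4 .
\]
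The first statement is known, cf.\ \cite{LTZ,HLZ}.

\begin{prop}\label{teich}
There are a pair $(M,\omega)$ and a group $\Gamma$ of affine maps of $M$, identified by the derivative with a torsion free lattice of $\PSL_2(\R)$, such that $B=\HH/\Gamma$ and $f^{-1}(B)$ is the quotient by $\Gamma$ of the family $\{M_\tau\}_{\tau\in\HH}$. The form $\Omega$ induces on $M_\tau$ a multiple of $\omega_\tau$.
\end{prop}

\begin{proof}
Since $p_g(X)=1$, the form $\Omega$ spans a subbundle $L\cong\OO(2)$ of $f_*\omega_{X/\pp^1}$. Consider the logarithmic Higgs field
\[
\theta\colon f_*\omega_{X/\pp^1}\to R^1f_*\OO_X\otimes\OO(4).
\]
By \cite{Si}, a Higgs subbundle has degree at most $0$, and it is a direct summand if its degree is $0$. Hence $\theta(L)\ne0$. The saturation $N$ of $\theta(L)\otimes\OO(-4)$ has degree at least $-2$. So $\deg N=-2$, and $L\oplus N$ is a summand on which $\theta$ is an isomorphism (cf.\ \cite{VZ}). By M\"oller's theorem \cite{Mo}, a family of curves with such a summand is an unramified cover of the Teichm\"uller curve generated by the forms in $L$. This is the assertion.
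\end{proof}

We recall the standard description of the singular fibres of such a family (see \cite{Ma,Ve}). A {\it cusp} is a direction fixed by a parabolic element of $\Gamma$. There are six orbits of cusps, and $\sum_a$ denotes a sum over these orbits. The stabilizer of a cusp $a$ is generated by the Picard--Lefschetz monodromy $T_a$ of the corresponding singular fibre.

Suppose that $a$ is horizontal. Then $T_a$ has derivative $\left(\begin{smallmatrix}1&\pm\alpha\\0&1\end{smallmatrix}\right)$ with $\alpha>0$. The horizontal saddle connections cut $M$ into cylinders $C$, of circumference $\ell_C$ and height $h_C$, and a power of $T_a$ is a product of twists in them. It follows that their core curves are the vanishing cycles, that $T_a$ fixes the horizontal saddle connections, and that it twists $C$
\begin{equation}\label{twist}
m_C=\alpha h_C/\ell_C
\end{equation}
times. The positive integer $m_C$ is the number of nodes of the singular fibre having the core of $C$ as vanishing cycle.

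A local coordinate on $\pp^1$ is $q=\exp(2\pi i\tau/\alpha)$. The stable model of $f$ is obtained by keeping fixed a neighbourhood of the horizontal saddle connections, with its form, and replacing $C$ by the family $xy=q^{m_C}$, with the form $\ell_C\,dx/(2\pi ix)$. The surface $X$ is the minimal resolution of the stable model.

We denote by $\nu_a$ the number of cylinders in the direction $a$, and we put
\[
x_a:=\nu_a/n .
\]

\begin{lem}\label{count}
The divisor of $\Omega$ is a sum of $2g-2$ disjoint sections which are $(-1)$-curves. The zeros of $\omega$ are simple, and there are $n$ saddle connections in the direction of each cusp. Moreover
\[
\sum_a x_a\le \frac32+\frac{e(S)}n,
\]
with equality if and only if all the $m_C$ are equal to $1$.
\end{lem}

\begin{proof}
By the description above, the support of the divisor of $\Omega$ is \'etale over $\pp^1$, so it is a disjoint union of sections. It is also the exceptional locus of $X\to S$. Therefore these sections are $(-1)$-curves and appear with multiplicity $1$. Two rays leave each zero in a given oriented direction, which gives $n$ saddle connections. Finally the number of nodes of all the fibres is $e(X)+4g-4=e(S)+6g-6$, and it is the sum of all the $m_C$.
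\end{proof}

Let $a\ne b$ be cusps, possibly in the same orbit. By a linear change of the charts we make $a$ horizontal and $b$ vertical. The saddle connections in these two directions cut $M$ into rectangles, as in \cite{Th}. Their number $I_{ab}$ is the number of intersection points of the horizontal cores with the vertical cores. If $\beta$ is defined for $b$ as $\alpha$ was for $a$, we set
\[
\mu_{ab}:=\alpha\beta=|\tr(T_aT_b)-2| .
\]
Both numbers depend only on the {\it arc} $ab$, that is, on the geodesic of $B$ defined by $a$ and $b$.

\begin{lem}\label{two}
One has $n\le I_{ab}\le\sqrt{\mu_{ab}\nu_a\nu_b}$. In particular $\mu_{ab}\,x_ax_b\ge1$. If $I_{ab}=n$, all the vertices of the rectangles are zeros of $\omega$.
\end{lem}

\begin{proof}
There are $4I_{ab}$ corners of rectangles, and eight of them lie at each of the $2g-2$ zeros. This gives the first inequality and the last assertion. By \eqref{twist}, the sum over all rectangles of the ratios width/height is $\sum_C\ell_C/h_C\le\alpha\nu_a$. The sum of the inverse ratios is likewise at most $\beta\nu_b$. Now apply the Cauchy--Schwarz inequality.
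\end{proof}

\begin{lem}\label{three}
Let $a,b,c$ be distinct cusps, normalized to be horizontal, vertical and of slope $1$. Put $D:=I_{ab}+I_{ac}+I_{bc}-3n$. Then:
\begin{enumerate}[(i)]
\item at most $D$ of the rectangles defined by $a$ and $b$ are not squares;
\item if $D<\min(\nu_a,\nu_b)$, the periods of the saddle connections generate a lattice in $\C$.
\end{enumerate}
\end{lem}

\begin{proof}
The saddle connections of direction $c$ cut the horizontal cores into arcs, each of which crosses one cylinder of direction $c$. So they meet the horizontal cores in $I_{ac}$ points. There are $n$ of them, and each meets these cores at least once. Hence at most $I_{ac}-n$ of them meet the horizontal cores more than once. The same holds for the vertical cores.

Therefore at least $3n-I_{ac}-I_{bc}$ saddle connections of direction $c$ cross a single horizontal cylinder and a single vertical one. Each of these is the diagonal of slope $1$ of a rectangle, which is then a square. This proves (i).

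If $D<\nu_a$, some horizontal cylinder is made of squares, so $\alpha\in\Z$ by \eqref{twist}. Similarly $\beta\in\Z$ if $D<\nu_b$. Let $C$ run over the horizontal cylinders and $C'$ over the vertical ones, and let $i(C,C')$ be the number of rectangles in $C\cap C'$. Then
\[
h_C=\frac{m_C}{\alpha}\sum_{C'}i(C,C')\,h_{C'},\qquad
h_{C'}=\frac{m_{C'}}{\beta}\sum_{C}i(C,C')\,h_{C}.
\]
So the heights form a positive fixed vector of a non-negative rational matrix, which is irreducible because $M$ is connected. By the Perron--Frobenius theorem the fixed space is a line. Hence all the sides of the rectangles are commensurable, and (ii) follows.
\end{proof}

An ideal triangulation of $B$ has eight triangles. For a triangle $\Delta$ whose sides carry positive numbers $l_1,l_2,l_3$, we write
\[
\phi_\Delta(l):=\frac{l_1^2+l_2^2+l_3^2}{l_1l_2l_3}.
\]
The next lemma refines, in our situation, B\"or\"oczky's bound \cite{Bo} for the density of a packing by horodiscs.

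\begin{lem}\label{horo}
There is an ideal triangulation of $B$ such that, for any numbers $0<l_e\le I_e/n$ attached to its edges,
\[
\sum_a\frac1{x_a}\le\sum_\Delta\phi_\Delta(l).
\]
In particular, taking all $l_e=1$, one has $\sum_a1/x_a\le24$.
\end{lem}

\begin{proof}
At the cusp $a$ choose the horocycle of length $1/x_a$. For an arc $e=ab$, let $\delta$ be the signed distance between the two horocycles along $e$, and let $\lambda_e=\exp(\delta/2)$. Placing $a$ at $\infty$ and $b$ at $0$, the horocycles have Euclidean height $\alpha x_a$ and diameter $1/(\beta x_b)$. So
\[
\lambda_e=\sqrt{\mu_{ab}x_ax_b}\ge I_e/n,
\]
by Lemma \ref{two}.

We use two facts from \cite{Pe}. First, in an ideal triangle the horocyclic arc opposite to the first side has length $\lambda_1/(\lambda_2\lambda_3)$. Second, the convex hull construction gives an ideal triangulation with the following properties. In each triangle the $\lambda_e$ are the side lengths of a Euclidean triangle, and the two angles $\vartheta_e,\vartheta'_e$ opposite to any edge $e$ in these Euclidean triangles satisfy $\cos\vartheta_e+\cos\vartheta'_e\ge0$.

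For this triangulation the cosine rule gives
\[
\sum_a\frac1{x_a}=\sum_\Delta\phi_\Delta(\lambda)
=\sum_e\frac{2(\cos\vartheta_e+\cos\vartheta'_e)}{\lambda_e}
\le\sum_\Delta\sum_{j=1}^3\frac{2\cos\vartheta_j}{l_j}.
\]
If $n_1,n_2,n_3$ are the outer unit normals of a Euclidean triangle, the inequality $|\sum l_jn_j|^2\ge0$ reads $\sum2\cos\vartheta_j/l_j\le\phi_\Delta(l)$. This proves the lemma.
\end{proof}

\section{Square-tiled fibres and elliptic surfaces}\label{squares}

We keep the hypotheses of section \ref{flat}. Call a lattice $\Lambda\subset\C$ {\it admissible} if it is invariant under $\Gamma$ and contains the periods of all saddle connections. If these periods generate a lattice, that lattice is admissible.

Let $\Lambda$ be admissible and normalize the charts so that $\Lambda=\Z^2$. Then $\Gamma$ is a subgroup of $\PSL_2(\Z)$, of index $24$ because $B$ has area $8\pi$. The Farey tessellation descends to a triangulation $\TT$ of the sphere with six vertices and eight triangles. The degree $W_a$ of a vertex $a$ is the width of the cusp, and $\sum_aW_a=24$. If $a,b$ are spanned by primitive vectors $v,v'$, then
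\begin{equation}\label{mu}
\mu_{ab}=W_aW_b\det(v,v')^2 .
\end{equation}

The curves $\C/(\Z+\Z\tau)$ descend to $B$. Since each $T_a$ has unipotent derivative, they define an elliptic K3 surface $\EE_\Lambda\to\pp^1$ with singular fibres $I_{W_a}$, determined by the oriented triangulation $\TT$. These are the surfaces studied in \cite{MP}. If $\TT$ is the octahedron, then $\Gamma=\Gamma(4)$ and $\EE_\Lambda=\EE_4$.

Integrating $\omega_\tau$ from a zero defines a holomorphic map $p$ from $f^{-1}(B)$ onto the part of $\EE_\Lambda$ over $B$. Near a singular fibre write $\EE_\Lambda$ as the Tate curve $\C^*/q^{W_a\Z}$. Then $p=\exp(2\pi i\int\omega_\tau)$. By the description in section \ref{flat}, it extends holomorphically to the stable model minus the nodes of its fibres. Hence $p\colon X\dashrightarrow\EE_\Lambda$ is a dominant rational map.

Let $\EE_\Lambda^*$ be the identity component of the N\'eron model of $\EE_\Lambda$, with the zero section removed.

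\begin{lem}\label{etale}
Assume that $x_a=1/W_a$ for all $a$ and that all the $m_C$ are equal to $1$. Then, after rescaling $\Lambda$, the map $p$ makes the complement of a finite subset of $S$ a finite \'etale cover of $\EE^*_\Lambda$, of degree $n$.
\end{lem}

\begin{proof}
By \eqref{mu} and Lemma \ref{two}, $I_e=n$ for every edge $e$ of $\TT$. Apply Lemma \ref{three} to a triangle of $\TT$. We find that $M$ is tiled by $n$ squares, necessarily equal, whose vertices are exactly the zeros of $\omega$. Rescale $\Lambda$ so that they are unit squares.

Let $X^*$ be the complement in $X$ of the exceptional sections and of the nodes of the fibres. It is also the complement of a finite subset of $S$. Since all $m_C=1$, the surface $X$ is the stable model, and $p\colon X^*\to\EE_\Lambda^*$ is a local isomorphism. A point in a smooth fibre has $n$ preimages. A singular fibre, without its nodes, consists of $n$ saddle connections of primitive period with half-infinite cylinders attached. So it has degree $n$ over $\C/\Z$ as well. All the fibres of $p$ thus have $n$ points, and $p$ is a covering.
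\end{proof}

We can now construct the exceptional fibration. For the K3 surfaces with an action of $\mathfrak A_6$, cf.\ \cite{Mu}.

\begin{prop}\label{A6}
There is a fibration as in Theorem \ref{TM}, {\rm (ii)}.
\end{prop}

\begin{proof}
Write $\F_9=\F_3[\epsilon]$ with $\epsilon^2=-1$, and let $G=\PSL_2(\F_9)\cong\mathfrak A_6$. A non-trivial element of $G$ has order $2$, $3$, $4$ or $5$ when its trace is, up to sign, $0$, $1$, $\epsilon$ or $1\pm\epsilon$ respectively. Take
\[
P=\begin{pmatrix}-1&1\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}1+\epsilon&1\\-1&0\end{pmatrix}.
\]
The traces of $P,Q,PQ$ are $(x,y,z)=(1,1+\epsilon,1-\epsilon)$. The trace of the commutator is
\begin{equation}\label{markov}
x^2+y^2+z^2-xyz-2=0 .
\end{equation}
The elements $Q$ and $P^2Q$ have orders $5$ and $4$, so $P$ and $Q$ generate $G$. They define a $G$-cover $M\to\C/\Z[i]$, branched over the origin with index $2$. It has genus $91$, and we let $\omega$ be the pull-back of $dz$.

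The group $\PSL_2(\Z)$ acts on the triples of traces by changing the basis of the fundamental group of the punctured torus. It preserves \eqref{markov}, and it is generated by the cyclic permutation and by $T(x,y,z)=(x,z,xz-y)$. We consider each entry up to sign; the product $xyz$ is then recovered from \eqref{markov}. An orbit of $T$ is given by $x$ and by the periodic sequence of the traces of $P^kQ$. One finds the following six orbits:
\[
\begin{array}{c|l}
x&\text{period of the sequence}\\ \hline
1&(1+\epsilon,\ 1-\epsilon,\ \epsilon)\text{ and its reverse}\\
\epsilon&(1-\epsilon,\ 1,\ 1+\epsilon,\ \epsilon)\text{ and its reverse}\\
1+\epsilon&(1,\ 1-\epsilon,\ 1,\ \epsilon,\ \epsilon)\\
1-\epsilon&(1,\ 1+\epsilon,\ 1,\ \epsilon,\ \epsilon)
\end{array}
\]
The $24$ triples so obtained are all the orderings of $\{1,1+\epsilon,1-\epsilon\}$, of $\{1,\epsilon,1\pm\epsilon\}$ and of $\{\epsilon,\epsilon,1\pm\epsilon\}$. They form a single orbit of $\PSL_2(\Z)$. The stabilizer $\Gamma$ of our triple has index $24$ and six cusps, of widths $3,3,4,4,5,5$. By the genus formula, $\Gamma$ is torsion free of genus $0$. It has a presentation with six parabolic generators whose product is $1$.

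The table shows that $W_a$ is the order of the monodromy of $M\to\C/\Z[i]$ along a closed geodesic of direction $a$. Hence $M$ has $360/W_a$ cylinders in this direction, of circumference $W_a$ and height $1$ in lattice coordinates. One twist in each of them gives an affine map $T_a$ which commutes with $G$ and lifts the parabolic generator.

The product of the six $T_a$ has derivative $\pm1$. The sign is $+$, because the abelianization $\SL_2(\Z)\to\Z/12$ sends $-1$ to $6$, whereas $\sum W_a=24$. So this product is a deck transformation commuting with $G$, hence the identity. Thus $\Gamma$ acts on the family $\{M_\tau\}$. Completing the quotient as in section \ref{flat}, we obtain a semistable fibration $f\colon X\to\pp^1$ with six singular fibres, on which $G$ acts fibrewise.

The forms $\omega_\tau$ span the Hodge bundle of an elliptic surface with fibres $I_{W_a}$, which has degree $24/12=2$. So $K_X$ is the sum of the $180$ disjoint sections traced by the zeros. By adjunction they are $(-1)$-curves, and contracting them we get a surface $S$ with trivial canonical bundle. The fibres have $\sum360/W_a=564$ nodes, so $e(S)=564-6\cdot90=24$ and $S$ is a K3 surface.

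Finally, $B$ has an arc with $\mu=3\cdot4$. By \eqref{mu}, all the arcs of $\HH/\Gamma(4)$, which is the complement of an octahedral set, have $\mu\ge16$. So the set of critical values is not octahedral.
\end{proof}

\section{The proof of Theorems \ref{TM} and \ref{TA}}\label{proof}

Let $f$ be as in Theorem \ref{TM}, and let $X'\to X$ be the canonical cover, of degree $r$. The fibres of $X'\to\pp^1$ are reduced, so its Stein factorization is unramified over $\pp^1$, and hence trivial. We get a semistable fibration of genus $r(g-1)+1$ with the same critical values. Replacing $X$ by $X'$, we may work under the following:

\begin{assu}\label{assu}
Either $S$ is an abelian surface, or $S$ is a K3 surface and $n\ge360$.
\end{assu}

Lemmas \ref{count} and \ref{horo} then give
\begin{equation}\label{sums}
\sum_ax_a\le\frac{47}{30},\qquad\sum_a\frac1{x_a}\le24 .
\end{equation}
If $k<6$ of the numbers $x_a$ have sum $\sigma$, the Cauchy--Schwarz inequality yields
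\begin{equation}\label{CS}
\sum_a\frac1{x_a}\ge\Theta_k(\sigma):=\frac{k^2}{\sigma}+\frac{(6-k)^2}{47/30-\sigma}.
\end{equation}
The function $\Theta_k$ decreases up to $\sigma=47k/180$, where its value is $1080/47$, and increases afterwards.

\subsection{The existence of an admissible lattice.}
Suppose that there is none, and let $y=\min x_a$. By Lemma \ref{three}, every ideal triangle has $D\ge yn$.

Choose $0\le z\le\min(y,1/5)$, and in Lemma \ref{horo} take $l_e=\min(I_e/n,1+z)$. In each triangle $\sum(l_j-1)\ge z$. The function $\phi_\Delta$ decreases in each variable on $[1,6/5]^3$, so to bound it we may suppose that $\sum(l_j-1)=z$. Then $l_1l_2l_3\ge1+z$ and $\sum l_j^2\le3+2z+z^2$. Therefore
\[
\Theta_1(y)\le\sum_a\frac1{x_a}\le\Psi(z):=8\,\frac{3+2z+z^2}{1+z}.
\]
This fails for every value of $y$:
\begin{itemize}
\item if $y\le3/20$, then $\Theta_1(y)>24.3$, while $\Psi(0)=24$;
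\item if $3/20\le y\le1/5$, then $\Theta_1(y)>23.29$, while $\Psi(3/20)<23.12$;
\item if $y\ge1/5$, then $\Theta_1(y)>22.97$, while $\Psi(1/5)<22.94$.
\end{itemize}
So an admissible lattice exists. We fix one, with its triangulation $\TT$.

\subsection{The possible triangulations.}\label{triang}
By \eqref{mu}, two vertices $a,a'$ which are $j$ steps apart in the cyclic sequence of neighbours of some vertex are joined by an arc with $\mu=j^2W_aW_{a'}$. An edge has $j=1$, and the two vertices opposite to an edge have $j=2$. Any arc gives $x_a+x_{a'}\ge2/\sqrt\mu$, by Lemma \ref{two}.

Now $\Theta_2(7/10)>24$ and $\Theta_4(6/5)>24$, whereas
\[
\frac2{\sqrt8}>\frac7{10},\qquad
\frac2{\sqrt{10}}+\frac2{\sqrt{12}}>\frac65,\qquad
\frac2{\sqrt{12}}+\frac2{\sqrt{14}}+\frac2{\sqrt{16}}>\frac{47}{30}.
\]
So \eqref{sums} and \eqref{CS} exclude the following configurations, in which all the endpoints are distinct vertices:
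\begin{enumerate}[ (I)]
\item one arc with $\mu\le8$;
\item two arcs with $\mu\le10$ and $\mu\le12$;
\item three arcs with $\mu\le12$, $\mu\le14$ and $\mu\le16$.
\end{enumerate}

A {\it leaf} is a vertex of degree $1$. By (I), its neighbour has degree at least $9$. A {\it satellite} of a vertex $b$ is a vertex $a\ne b$ all of whose edges go to $b$.

We will use some elementary remarks. Each side of a loop, or of a pair of parallel edges, contains a vertex. If a side of a loop contains only one vertex, that vertex is a leaf. If a side of a pair of parallel edges contains only one vertex, it is either a leaf or a vertex of degree $2$ adjacent to both endpoints. If a side of a loop contains exactly two vertices, then either one of them is a leaf, or they are adjacent of degrees $2$ and $3$; this is seen by looking at the triangle along the loop. The last possibility is excluded by (I).

\subsubsection{Claim: if a vertex $b$ has at least two satellites, then $\TT$ consists of four triangles around a vertex of degree $4$, each bounded by a loop at $b$ enclosing a leaf.}\label{cl:sat}

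The loops at $b$ cut the sphere into regions, which are the nodes of a tree. A region is either {\it empty}, that is, a triangle with all its vertices at $b$, or it contains exactly one connected component $K$ of the graph $\TT-b$. An empty region has valence $3$ in the tree. The components with one vertex are the satellites $a$, and their valence is $W_a$.

Two satellites $a,a'$ adjacent in the tree are joined by an arc with $\mu=4W_aW_{a'}$. So, by (I), no leaf is adjacent in the tree to a satellite of degree $2$. Two leaves adjacent to the same empty region are joined by an arc with $\mu=9$. The number of satellites is $2$, $3$ or $5$.

Suppose that there are two satellites $a,a'$, so that the other three vertices form a component $K$. The ends of the tree are non-empty regions. If $a$ were not an end, the tree would be the path $a',a,K$, which we have just excluded. So $a$ and $a'$ are leaves. Thus $W_b\ge9$, the degrees in $K$ have sum $22-W_b$, and
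\[
x_b+x_a+x_{a'}\ge x_b+\frac2{W_bx_b}\ge\sqrt{8/W_b}.
\]
If $K$ contains a leaf, with neighbour $c$, then $W_b+W_c\le20$ and $W_c\ge9$, which gives (II). So $K$ has no leaf, and hence no loop. By the remarks above, either its three vertices are mutually adjacent, or $K$ is a simple path $c_1c_0c_2$.

In the first case $\prod_KW_cx_c\ge1$, so $\sum_Kx_c\ge9/(22-W_b)$. In the second case the degrees in $K$ have sum $8+v$, where $v\le2$ is the valence of $K$. So $W_b\ge12$, and
\[
\sum_Kx_c\ge x_{c_0}+\frac1{W_{c_0}x_{c_0}}\Big(\frac1{W_{c_1}}+\frac1{W_{c_2}}\Big)\ge\frac8{22-W_b}.
\]
In both cases $\sum_ax_a>8/5$, contradicting \eqref{sums}.

Suppose that there are three satellites. Let $K=\{c,c'\}$ be the remaining component, of valence $v\le3$. Either $K$ has a loop and its degrees are $1$ and $4+v$, or it is a single edge and $W_c+W_{c'}=4+v$. By (I) we are in the second case, and $(W_c,W_{c'})$ is $(3,3)$, $(3,4)$ or $(2,5)$.

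For $(3,3)$ we have $v=2$. One branch of the tree at $K$ contains two satellites, which must be leaves adjacent to an empty region. This gives two arcs with $\mu=9$, against (II).

Otherwise $v=3$, the satellites are leaves adjacent to $K$ in the tree, and $W_b=14$. Two of the three loops are opposite to $c'$ in consecutive triangles. The corresponding leaves are four steps apart around $b$, so they are joined by an arc with $\mu=16$. Together with the edge $cc'$ and the edge joining $b$ to the third leaf, this gives (III).

Suppose finally that there are five satellites. The ends of the tree are leaves, and their neighbours in the tree have valence at least $3$. If there are several nodes of valence at least $3$, two of them are each adjacent to at least two ends. At most one of these two nodes is a satellite, and in that case it has degree $3$. We get an arc with $\mu=9$ and another one with $\mu\le12$, against (II). So the tree is a star, centred at a satellite of degree $4$. This is the claim.

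\subsubsection{Claim: suppose that no vertex has two satellites, and that some set $J$ of vertices has fewer than $|J|$ neighbours. Then $\TT$ has four edges joining two vertices $b,c$, with a vertex of degree $2$ between any two consecutive ones.}\label{cl:hall}

Removing from $J$ the vertices adjacent to $J$ preserves the inequality. So we may suppose that no edge has both ends in $J$. Then $J$ has exactly two neighbours $b,c$, and $|J|\ge3$. Some vertex of $J$ is adjacent to both, so $J\cup\{b,c\}$ is connected. A sixth vertex outside this set can therefore carry no loop, and can be added to $J$. Thus we may take $|J|=4$.

On the side away from $c$, a loop at $b$ encloses only satellites of $b$, hence a single leaf. So there is at most one loop at $b$, and at most one at $c$. If both exist, then $W_b+W_c\le18$. Hence $W_b=W_c=9$, and the edges at the two leaves give (II).

Suppose that there is a loop at $b$ only. The six triangles not containing it have as vertices $b$, $c$ and a point of $J$. So $W_b=10$, and each of the three vertices of $J$ other than the leaf lies on exactly two of these triangles. Consider the third vertex of the triangle outside the loop.

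If it is in $J$, then $W_c=6$. The edge at the leaf and an edge joining $c$ to a vertex of degree $2$ give (II).

If it is $c$, then $W_c=7$ and there are four edges $bc$. Three of the four regions between them contain a vertex of degree $2$. Two of these vertices are opposite to the same edge, so they are joined by an arc with $\mu=16$. With the edge from the third one to $c$ and the edge at the leaf, we get (III).

Hence there are no loops, and every triangle contains $b$ and $c$. The four vertices of $J$ have even degrees with sum $8$, which proves the claim.

\subsubsection{Claim: in the remaining cases, either $\TT$ is the octahedron, or it is the simplicial triangulation with degrees $3,3,4,4,5,5$ and $x_a=1/W_a$ for all $a$.}\label{cl:rest}

Now every set $J$ has at least $|J|$ neighbours. By Hall's marriage theorem there is a permutation $\pi$ of the vertices such that $\pi(a)$ is adjacent to $a$ for all $a$. Multiplying the inequalities $W_aW_{\pi(a)}x_ax_{\pi(a)}\ge1$, we get $\prod W_ax_a\ge1$. By \eqref{sums},
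\[
\prod_aW_a\ge(180/47)^6>3150 .
\]
Since $\sum W_a=24$, either all $W_a\ge3$, or the degrees are $2,4,4,4,5,5$.

In the latter case, by (I), the neighbours of the vertex of degree $2$ have degree $5$. They are distinct, since otherwise the neighbour would carry two loops and have degree at least $6$. So the two vertices of odd degree are adjacent, and their parabolic elements generate $\PSL_2(\F_2)$ modulo $2$. But $\Gamma$ is generated by five parabolic elements, four of which have even width. Its image modulo $2$ is thus cyclic, a contradiction.

So all $W_a\ge3$, and there are no loops. A pair of parallel edges would have two vertices on each side. None of these four vertices lies on a multiple edge, since that would enclose a single vertex. So on each side the two vertices are adjacent and have degree $3$, which gives (II).

Hence $\TT$ is one of the two simplicial triangulations of the sphere with six vertices. One is the octahedron. The other is obtained from a tetrahedron $bb'cc'$ by inserting a vertex $a$ in the face $bcc'$ and a vertex $a'$ in the face $b'cc'$. In this case put $\xi_v=W_vx_v$ for every vertex $v$. On each edge $vv'$ we have $\xi_v\xi_{v'}\ge1$, so $\xi_v+\xi_{v'}\ge2$. Therefore
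\begin{align*}
\sum_vx_v={}&\tfrac14(\xi_a+\xi_b)+\tfrac14(\xi_{a'}+\xi_{b'})
+\tfrac1{12}(\xi_a+\xi_c)\\
&+\tfrac1{12}(\xi_{a'}+\xi_{c'})+\tfrac7{60}(\xi_c+\xi_{c'})\ \ge\ \tfrac{47}{30}.
\end{align*}
By \eqref{sums} equality holds, and so all $\xi_v=1$.

\subsection{The end of the proofs.}

\begin{proof}[Proof of Theorem \ref{TM}]
We have found four triangulations. The octahedron and those of Claims \ref{cl:sat} and \ref{cl:hall} have a rotation of order $4$, which fixes two vertices and permutes the other four cyclically. Since $B$ is glued from ideal triangles according to $\TT$ with no shearing, this rotation is an automorphism of $B$. So the set of critical values is octahedral.

It follows that $\Gamma$ is conjugate to $\Gamma(4)$ in $\PSL_2(\R)$. The conjugating element preserves the set of cusps $\pp^1(\Q)$, so it is rational up to a scalar. Hence there is a $\Gamma$-invariant lattice, commensurable with the one we fixed, whose triangulation is the octahedron. Dividing it by a suitable integer we get an admissible lattice $\Lambda$ with $\EE_\Lambda=\EE_4$. The map $p$ of section \ref{squares} shows that we are in case (i).

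For the last triangulation $\sum x_a=47/30$. By Lemma \ref{count} and Assumption \ref{assu}, $S$ is a K3 surface, $n=360$ and all $m_C=1$. In particular the original surface was regular, its fibres had genus at least $91$, and so it coincides with its canonical cover.

A K3 surface minus a finite set is simply connected. By Lemma \ref{etale}, $X$ is then birational over $\pp^1$ to the universal cover of $\EE_\Lambda^*$. The triangulation has an orientation reversing symmetry, so $\EE_\Lambda$ is unique. Hence there is at most one such fibration. The fibration of Proposition \ref{A6} is not in case (i), so it is this one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
The pull-backs of the basic pencil clearly give semistable fibrations with six singular fibres. Conversely, let $S$ be abelian. Then $\sum x_a\le3/2$ and $\sum1/x_a\le24$, so all $x_a=1/4$. By Lemma \ref{count} all $m_C=1$.

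We have just seen that there is an admissible lattice with all $W_a=4$. So Lemma \ref{etale} applies: outside a finite set, $S$ is a finite \'etale cover of $\EE_4^*$. The same holds for $A_0$ with the basic pencil.

Take a connected finite \'etale cover of $\EE_4^*$ dominating both. It extends to an abelian surface $A$ with \'etale maps to $S$ and to $A_0$, and the two pencils pull back to the same pencil on $A$. Write $S=A/H$ and $A_0=A/H_0$. The finite groups of translations $H$ and $H_0$ preserve every member of this pencil, which thus descends to $A_1=A/(H+H_0)$.

Let $d$ be the degree of $A_0\to A_1$. The members of the basic pencil have self-intersection $4$, so a member $C_1$ of the pencil on $A_1$ has $C_1^2=4/d$. Then
\[
2\le h^0(A_1,C_1)=C_1^2/2=2/d .
\]
So $d=1$. This means that $H\subset H_0$, and $S\to A_0$ is the required cover.
\end{proof}

\begin{thebibliography}{TTZ}

\bibitem[Be1]{Be1} A. Beauville, {\it Le nombre minimum de fibres singuli\`eres d'une courbe stable sur $\pp^1$}, Ast\'erisque {\bf 86} (1981), 97--108.

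\bibitem[Be2]{Be2} A. Beauville, {\it Les familles stables de courbes elliptiques sur $\pp^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris {\bf 294} (1982), 657--660.

\bibitem[Bo]{Bo} K. B\"or\"oczky, {\it Packing of spheres in spaces of constant curvature}, Acta Math. Acad. Sci. Hungar. {\bf 32} (1978), 243--261.

\bibitem[HLZ]{HLZ} T. Hu, X. L\"u, K. Zuo, {\it Maximal destabilization of direct image sheaves, Arakelov equality and Kobayashi geodesics}, preprint (2026), arXiv:2611.39609.

\bibitem[LTZ]{LTZ} X. Lu, S.-L. Tan, K. Zuo, {\it Singular fibers and Kodaira dimensions}, Math. Ann. {\bf 370} (2018); arXiv:1610.07756.

\bibitem[Ma]{Ma} H. Masur, {\it On a class of geodesics in Teichm\"uller space}, Ann. of Math. {\bf 102} (1975), 205--221.

\bibitem[MP]{MP} R. Miranda, U. Persson, {\it Configurations of $I_n$ fibers on elliptic K3 surfaces}, Math. Z. {\bf 201} (1989), 339--361.

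\bibitem[Mo]{Mo} M. M\"oller, {\it Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. {\bf 19} (2006), 327--344.

\bibitem[Mu]{Mu} S. Mukai, {\it Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. {\bf 94} (1988), 183--221.

\bibitem[Pe]{Pe} R. C. Penner, {\it The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. {\bf 113} (1987), 299--339.

\bibitem[Sh]{Sh} T. Shioda, {\it On elliptic modular surfaces}, J. Math. Soc. Japan {\bf 24} (1972), 20--59.

\bibitem[Si]{Si} C. Simpson, {\it Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. {\bf 3} (1990), 713--770.

\bibitem[Ta]{Ta} S.-L. Tan, {\it The minimal number of singular fibers of a semistable curve over $\pp^1$}, J. Algebraic Geom. {\bf 4} (1995), 591--596.

\bibitem[TTZ]{TTZ} S.-L. Tan, Y. Tu, A. G. Zamora, {\it On complex surfaces with $5$ or $6$ semistable singular fibers over $\pp^1$}, Math. Z. {\bf 249} (2005), 427--438.

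\bibitem[Th]{Th} W. P. Thurston, {\it On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. {\bf 19} (1988), 417--431.

\bibitem[Tu]{Tu} Y. Tu, {\it Surfaces of Kodaira dimension zero with six semistable singular fibers over $\pp^1$}, Math. Z. {\bf 257} (2007).

\bibitem[Ve]{Ve} W. A. Veech, {\it Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. {\bf 97} (1989), 553--583.

\bibitem[VZ]{VZ} E. Viehweg, K. Zuo, {\it A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. {\bf 66} (2004), 233--287.

\end{thebibliography}

\end{document}
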